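\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\bH}{\mathbf H}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\len}{length}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\cores}{cor}
\DeclareMathOperator{\tr}{tr}
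\DeclareMathOperator{\Char}{char}

\title[Non-vanishing of twists of prime conductor]{Non-vanishing of Hasse-Weil $L$-functions twisted by characters of prime conductor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $E$ be an elliptic curve over $\QQ$, of any rank, and let $p$ be an odd prime for which the Galois representation on $E[p]$ is surjective. We show that the Mazur-Tate pairing on the $p$-Selmer group attached to a cyclic field of prime conductor $\ell$ is governed by the Frobenius element of $\ell$ in a fixed number field, and that it is distributed like a random symmetric matrix. If $p>3$ is a prime of good reduction, and either $p$ is ordinary or $E$ is semistable, we deduce that for a positive density of primes $\ell$ one has $L(E,\chi,1)\neq0$ for the characters $\chi$ of order $p$ and conductor $\ell$. In these cases this proves a conjecture made by Stein in 2001.
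\end{abstract}

\maketitle

\section{Introduction}

Let $E$ be an elliptic curve over $\QQ$ of conductor $N$ and let $p$ be an odd prime. The growth of the rank of $E$ in cyclic fields of degree $p$ is conjecturally controlled by the values $L(E,\chi,1)$, where $\chi$ runs through the Dirichlet characters of order $p$. David, Fearnley and Kisilevsky \cite{dfk} predict that these values rarely vanish.

The simplest such characters are those whose conductor is a prime $\ell\equiv1\pmod p$. Suppose that $E[p]$ is irreducible and that $p$ is prime to $N$ and to the orders of the component groups of $E$. In his work on visibility Stein \cite{stein01} conjectured that there are always a prime $\ell\nmid N$ and a character $\chi$ of order $p$ and conductor $\ell$ with
\begin{equation}\label{stein}
L(E,\chi,1)\neq0\qquad\text{and}\qquad a_\ell\not\equiv\ell+1\pmod p .
\end{equation}
Such a pair embeds $E(\QQ)/pE(\QQ)$ in the Tate-Shafarevich group of an abelian variety of analytic rank zero. See \cite{stein04,stein07} for applications and numerical evidence.

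If the algebraic part of $L(E,1)$ is a $p$-adic unit, then (\ref{stein}) follows from a congruence between $L(E,\chi,1)$ and $L(E,1)$, as in the work of Fearnley, Kisilevsky and Kuwata \cite{fkk}. This congruence gives no non-vanishing when $E$ has positive rank. The analytic method of Chinta \cite{chinta} treats prime conductors in any rank, but requires the order of $\chi$ to exceed $\ell^{7/8+\epsilon}$.

For fixed order and arbitrary rank, the best results we know of are those of Kriz and Nordentoft \cite{kn} (see also \cite{fn}). They use horizontal $p$-adic $L$-functions and Kurihara's conjecture to produce many non-vanishing twists of order $p$. Their method does not yield prime conductors. It comes closest with conductors $\ell q_1\cdots q_r$, where the $q_i$ are auxiliary primes whose number grows with the Selmer rank. These primes satisfy $a_{q_i}\equiv q_i+1\pmod p$, as do those with which Mazur and Rubin \cite{mr18} lower Selmer ranks, and so they are exactly the primes that (\ref{stein}) excludes. To our knowledge, for curves of positive rank Stein's conjecture has so far only been checked for individual pairs $(E,p)$.

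In this note we prove the conjecture for every good ordinary prime $p>3$ at which the representation on $E[p]$ is surjective, and for every prime $p>3$ that it concerns if $E$ is semistable. In fact we show that (\ref{stein}) then holds for a proportion at least
\[
\Bigl(1-\frac p{p^2-1}\Bigr)^2
\]
of the primes $\ell\equiv1\pmod p$, whatever the rank of $E$. We also treat characters of order $p^n$, obtain a positive proportion when $p$ divides Tamagawa numbers, and determine the $p$-adic valuations of the values in question. No finiteness of Tate-Shafarevich groups is assumed.

The primes allowed by (\ref{stein}) do not alter the Selmer group of the twist modulo $1-\zeta_p$. What they alter is the next obstruction, a pairing on the $p$-Selmer group of $E$. This is the cohomological form of the height pairing of Mazur and Tate \cite{mt}. Its evaluation by local duality, and its use to describe Selmer groups over cyclic $p$-extensions, go back to Bertolini and Darmon \cite{bd} (see also Bley and Macias Castillo \cite{bm}). Our main task is to control it as $\ell$ varies. We express it as an explicit function of the Frobenius element of $\ell$ in a fixed extension of Heisenberg type, and show that the centre of the Heisenberg group moves it through all symmetric forms.

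The closest precedents for this step are the governing fields for Cassels-Tate pairings of quadratic twists found by Smith \cite{smith} and Morgan \cite{morgan}, and our cochain formulas are of the kind studied by Morgan and Smith \cite{ms}. To pass from Selmer groups to $L$-values we use Kato's Euler system, together with the known cases of his main conjecture for the untwisted curve.

\subsection{General Notation}

We write $c_v$ for the Tamagawa number of $E$ at a prime $v$, and set $a_q:=q+1-|E(\FF_q)|$ for $q\nmid N$. We set $V:=E[p]$ and $T:=T_p(E)$. The group $\mu_p$ is written additively, and $e:V\times V\to\mu_p$ is the Weil pairing.

For a field $k$ we write $G_k$ for its absolute Galois group. Cochains are continuous and inhomogeneous, and cup products of $V$-valued cochains are taken with respect to $e$. Thus $(x\cup y)(g,h)=e(x(g),gy(h))$ in degree one. We regard the invariant map $\inv_v$ on $H^2(\QQ_v,\mu_p)$ as taking values in $\FF_p$. Kummer maps are denoted by $\delta$, and $L_v:=\delta(E(\QQ_v))\subseteq H^1(\QQ_v,V)$. Since $p$ is odd, the archimedean place plays no role.

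For a number field $K$ we write $\Sel(K)\subseteq H^1(K,V)$ for the $p$-Selmer group of $E$ over $K$, and $\mathcal X(K)$ for the Pontryagin dual of the $p^\infty$-Selmer group. We set $s:=\dim_{\FF_p}\Sel(\QQ)$. All densities are natural densities.

\section{Statement of the main results}

\subsection{The hypotheses}

We fix $E$, an odd prime $p$ and an integer $n\geq1$, and consider the following conditions.
\begin{itemize}
\item[(a)] The representation $G_\QQ\to{\rm Aut}(V)={\rm GL}_2(\FF_p)$ is surjective;
\item[(b)] $p>3$ and $p\nmid N$;
\item[(c)] Kato's main conjecture holds for $E$ over the cyclotomic $\ZZ_p$-extension of $\QQ$ (this is the equality (\ref{imc}) below);
\item[(d)] $p\nmid|E(\FF_p)|\cdot\prod_vc_v$.
\end{itemize}

\begin{remark}\label{known}
Assume (a) and (b). If $p$ is ordinary, then (c) is a theorem of Burungale, Castella and Skinner \cite[Thm.~1.1.2]{bcs}, which builds on work of Kato, Skinner-Urban and Wan. If $p$ is supersingular and $E$ is semistable, it is proved in \cite{bstw} and \cite[Thm.~A]{clw}. See \cite[\S1.1]{cs} for these cases in Kato's formulation. For semistable $E$, condition (a) is equivalent to the irreducibility of $V$ by \cite[Prop.~2.1]{edix}.
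\end{remark}

\subsection{Stable primes}\label{primes}

Let $B$ be the set of primes $v$ with $p\mid c_v$. We set
\[
K_0:=\QQ\bigl(\mu_{p^n},\,v^{1/p^n}:v\in B\bigr),\qquad K_1:=K_0(V).
\]
Let $\cL$ be the set of primes $\ell\nmid Np$ that split completely in $K_0$ and satisfy $a_\ell\not\equiv2\pmod p$. For $\ell\in\cL$ we write $F_\ell$ for the subfield of $\QQ(\mu_\ell)$ of degree $p^n$. Every prime in $B$ splits completely in $F_\ell$.

We call $\ell\in\cL$ \emph{stable} if the restriction map $\Sel(\QQ)\to\Sel(F_\ell)$ is bijective. We also set
\[
\pi_s:=\prod_{i=1}^{\lceil s/2\rceil}\bigl(1-p^{1-2i}\bigr)\ \geq\ 1-\frac p{p^2-1}.
\]
This is the proportion of symmetric $s\times s$ matrices over $\FF_p$ that are invertible \cite{macw}.

\subsection{Statement of the results}

\begin{theorem}\label{alg}
Assume (a). Then $\cL$ has positive density, and the stable primes have relative density $\pi_s$ in $\cL$. If $p>3$, their relative density among the primes $\ell\equiv1\pmod{p^n}$ is
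\begin{equation}\label{density}
p^{-n|B|}\Bigl(1-\frac p{p^2-1}\Bigr)\pi_s .
\end{equation}
\end{theorem}

Let $\Omega$ be the real N\'eron period of $E$. For a non-trivial character $\chi$ of $\Gal(F_\ell/\QQ)$, with Gauss sum $\tau(\chi)$, we set
\[
\Theta(\chi):=\tau(\chi)L(E,\bar\chi,1)/\Omega\in\QQ(\chi).
\]
We write $\ord_\chi$ for the normalised valuation of $\QQ(\chi)$ at its unique prime above $p$.

\begin{theorem}\label{main}
Assume (a), (b) and (c). Let $\ell\in\cL$ and let $\chi$ be a non-trivial character of $\Gal(F_\ell/\QQ)$.
\begin{itemize}
\item[(i)] If $\ell$ is stable, then $L(E,\chi,1)\neq0$.
\item[(ii)] If (d) also holds, then $\ord_\chi\Theta(\chi)\geq s$, with equality if and only if $\ell$ is stable.
\end{itemize}
\end{theorem}

Together with Remark \ref{known}, these theorems give the following unconditional result.

\begin{cor}\label{cor}
Let $p>3$ be a prime of good reduction. Suppose either that $p$ is ordinary and (a) holds, or that $E$ is semistable and $E[p]$ is irreducible. Then there is a set of primes $\ell\equiv1\pmod{p^n}$, of relative density (\ref{density}), such that (\ref{stein}) holds for every non-trivial character modulo $\ell$ of order dividing $p^n$.
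\end{cor}

\begin{remark}
Suppose that each of $k$ curves satisfies the hypotheses of Corollary \ref{cor} with $B=\emptyset$, and that $p>2k$. For each curve the excluded primes have relative density less than $2p/(p^2-1)<1/k$. Hence (\ref{stein}) holds for all $k$ curves simultaneously, whatever their ranks, for a positive density of primes $\ell$.
\end{remark}

\begin{remark}
The number $\Theta(\chi)$ is a $\chi$-twisted sum of modular symbols of denominator $\ell$. Under (a)-(d), Theorems \ref{alg} and \ref{main} therefore recover $s=\min_{\ell,\chi}\ord_\chi\Theta(\chi)$ from modular symbols of prime denominator. Kurihara's description of the Selmer group (see \cite{cs}) uses denominators with $s$ prime factors.
\end{remark}

\begin{remark}
We do not prove every case of Stein's conjecture. Theorem \ref{main} does not cover $p=3$, or representations that are irreducible but not surjective. At supersingular primes of curves that are not semistable it remains conditional on (c).
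\end{remark}

\section{The proof of Theorem \ref{alg}}

In this section we assume only (a).

\subsection{Descent}

We fix $\ell\in\cL$ and set $F:=F_\ell$ and $G:=\Gal(F/\QQ)$. We write $K$ for the subfield of $F$ of degree $p$, and set $t:=\sigma-1$ for a generator $\sigma$ of $G$.

\begin{lemma}\label{descent}
\begin{itemize}
\item[(i)] For every prime $v$ the $G$-module $E(F\otimes\QQ_v)$ is cohomologically trivial.
\item[(ii)] For every subgroup $J$ of $G$, restriction identifies $\Sel(F^J)$ with $\Sel(F)^J$.
\item[(iii)] The prime $\ell$ is stable if and only if $t$ annihilates $\Sel(K)[t^2]=\Sel(F)[t^2]$.
\item[(iv)] If $\ell$ is stable, then $G$ acts trivially on $\QQ_p\otimes_{\ZZ_p}\mathcal X(F)$.
\end{itemize}
\end{lemma}

\begin{proof}
If $v\in B$, the module in (i) is induced. If $v=\ell$, it is uniquely $p$-divisible, because $\ell$ is totally ramified and $p\nmid|E(\FF_\ell)|$. In the remaining cases $p\nmid c_v$ and $F_w/\QQ_v$ is an unramified $p$-extension for $w\mid v$. For any such extension the Tate cohomology of $E(F_w)$ is that of its group of components \cite[\S4]{mazur}. The $p$-part of this group has no non-zero Galois invariants, and so vanishes. This proves (i).

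Since $G$ is a $p$-group and $E(\QQ)[p]=0$, we have $E(F)[p]=0$. Hence $H^1(F^J,V)=H^1(F,V)^J$. By (i) the local restriction maps on $H^1(-,E)$ are injective, and (ii) follows.

On $\Sel(F)$ the operator $t$ is nilpotent and $t^p=\sigma^p-1$. By (ii) the kernels of $t$ and $t^p$ are $\Sel(\QQ)$ and $\Sel(K)$. A nilpotent operator vanishes if and only if it has the same kernel as its square, which gives (iii).

Finally, $\mathcal X(F)/p$ is dual to $\Sel(F)$. If $\ell$ is stable, then $\sigma$ acts on the lattice $\mathcal X(F)/\mathcal X(F)_{\rm tor}$ by an automorphism of finite order that is trivial modulo $p$. As $p$ is odd, this automorphism is trivial.
\end{proof}

We now fix cocycles $x_1,\dots,x_s$ that represent a basis of $\Sel(\QQ)$.

\begin{lemma}\label{kummer}
Some element of $G_{K_0}$ acts on $V$ as $-1$. The restriction map $H^1(\QQ,V)\to\Hom(G_{K_1},V)$ is injective, and $(x_1,\dots,x_s):G_{K_1}\to V^s$ is surjective.
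\end{lemma}

\begin{proof}
The group $\Gal(K_0/\QQ)$ is metabelian. So the image of $G_{K_0}$ in ${\rm GL}_2(\FF_p)$ contains the second derived subgroup. This subgroup is ${\rm SL}_2(\FF_p)$ if $p>3$ and is quaternion if $p=3$, and in both cases it contains $-1$. The resulting element of $\Gal(K_1/K_0)$ is central in $\Gal(K_1/\QQ)$. Hence $H^1(\Gal(K_1/\QQ),V)=0$, which gives the injectivity.

The image of $G_{K_1}$ in $V^s$ is a $G_\QQ$-submodule. If it were proper then, as $V$ is absolutely irreducible, a non-trivial $\FF_p$-linear combination of the $x_i$ would vanish on $G_{K_1}$. This contradicts the injectivity.
\end{proof}

\subsection{Lifts of cocycles}

Let $k$ be $\QQ$ or $\QQ_v$, and let $\psi\in\Hom(G_k,\FF_p)$. Let $\cA$ be the space of functions $\FF_p\to\FF_p$, on which $g\in G_k$ acts by translation by $\psi(g)$. Shapiro's lemma gives
\[
H^1(k,V\otimes\cA)=H^1(k_\psi,V),
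\]
where $k_\psi$ is the cyclic \'etale $k$-algebra of degree $p$ defined by $\psi$. Translation by $1$ corresponds to a generator of the Galois group of $k_\psi$, so we also write $t$ for the operator $f(X)\mapsto f(X+1)-f(X)$. The $\FF_p[t]/(t^p)$-module $\cA$ is free of rank one, and $U:=\cA[t^2]=t^{p-2}\cA$ has the basis $X,1$.

By a \emph{$\psi$-lift} of a cocycle $x:G_k\to V$ we mean a cochain $x'$ with $dx'=-\psi\cup x$. Equivalently,
\[
\tilde x:=x\otimes X+x'\otimes1
\]
is a cocycle with values in $V\otimes U$. The class of $t\tilde x=x\otimes1$ is the restriction of the class of $x$ to $k_\psi$. If $k=\QQ_v$, we call the lift \emph{Kummer} when the class of $\tilde x$ in $H^1(k_\psi,V)$ belongs to $\delta(E(k_\psi))$.

Let $y:G_k\to V$ be a second cocycle, and let $\eta:G_k\to\mu_p$ be a cochain with $d\eta=x\cup y$. Then
\[
c(x',y,\eta):=x'\cup y-\psi\cup\eta
\]
is a $2$-cocycle, because both terms have coboundary $-\psi\cup x\cup y$. We also define $\phi_{x,y}(g):=e(x(g),y(g))$. Expanding $\phi_{x,y}(gh)$ shows that $d\phi_{x,y}=y\cup x-x\cup y$, and so $d(\eta+\phi_{x,y})=y\cup x$.

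We write $\nu_v\in\Hom(G_{\QQ_v},\FF_p)$ for the unramified character that sends Frobenius to $1$.

\begin{lemma}\label{local}
Let $k=\QQ_v$ and suppose that the classes of $x$ and $y$ belong to $L_v$.
\begin{itemize}
\item[(i)] If $\psi=0$, then $x$ has a Kummer lift, and $\inv_vc(x',y,\eta)=0$ for every such lift $x'$.
\item[(ii)] Let $v\notin B$. There is an element $m_v(x,y,\eta)$ of $\FF_p$ with the following property. For each $a\in\FF_p$ the cocycle $x$ has a Kummer $a\nu_v$-lift, and every such lift $x'$ satisfies $\inv_vc(x',y,\eta)=a\cdot m_v(x,y,\eta)$.
\item[(iii)] For $v\notin B$ one has $m_v(y,x,\eta+\phi_{x,y})=m_v(x,y,\eta)$.
\end{itemize}
\end{lemma}

\begin{proof}
If $\psi=0$, the Kummer lifts are the cocycles with class in $L_v$. So (i) holds because $L_v$ is isotropic.

Now let $v\notin B$ and $\psi=\nu_v$. As in Lemma \ref{descent}(i), the module $E(k_\psi)$ is cohomologically trivial. The class of $x$ is therefore the corestriction of $\delta(P)$ for some $P\in E(k_\psi)$. Corestriction is induced by $t^{p-1}:\cA\to\FF_p$. Applying $t^{p-2}:\cA\to U$ to a cocycle that represents $\delta(P)$, and adding a coboundary, we obtain a Kummer lift $x'$ of $x$.

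Two Kummer lifts differ by a cocycle whose class dies in $H^1(k_\psi,E)$. By cohomological triviality this class belongs to $L_v$, and so is orthogonal to $y$. Hence $m_v(x,y,\eta):=\inv_vc(x',y,\eta)$ does not depend on the choice of $x'$. For $a\neq0$ the Kummer $a\nu_v$-lifts are the multiples by $a$ of the Kummer $\nu_v$-lifts. Together with (i) this proves (ii).

For (iii) we keep the lift $x'$ constructed from $P$, and choose a Kummer lift $y'$ of $y$. The local Tate pairing over $k_\psi$ is induced by $e$ and by the form $(f,f')\mapsto\sum_{u\in\FF_p}f(u)f'(u)$ on $\cA$. It vanishes on the pair $(\delta(P),\tilde y)$. Under this form the annihilator of $U$ is $t^2\cA$, and $t^{p-2}$ identifies $\cA/t^2\cA$ with $U$. We thus obtain a non-degenerate invariant form $b$ on $U$ for which $\tilde x\cup\tilde y$ is a coboundary.

Invariance gives $b(1,1)=0$ and $b(X,1)=-b(1,X)$, and non-degeneracy then gives $b(1,X)\neq0$. Therefore $\tilde x\cup\tilde y=b(X,X)\,x\cup y+b(1,X)\,w$, where
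\[
w(g,h):=e(x'(g),gy(h))-e\bigl(x(g),\,gy'(h)+\psi(g)gy(h)\bigr).
\]
As $x\cup y$ is a coboundary, so is $w$. Finally, set $\phi'(g):=e(x(g),y'(g))$. Expanding $\phi'(gh)$ by means of $y'(gh)=y'(g)+gy'(h)+\psi(g)gy(h)$ gives
\[
c(x',y,\eta)-c(y',x,\eta+\phi_{x,y})=x'\cup y-y'\cup x+\psi\cup\phi_{x,y}=w-d\phi' .
\]
This proves (iii).
\end{proof}

\subsection{The governing field}

Each class $x_i\cup x_j$ in $H^2(\QQ,\mu_p)$ is locally trivial, and hence trivial. For $i\leq j$ we choose $\eta_{ij}$ with $d\eta_{ij}=x_i\cup x_j$, and we set $\eta_{ji}:=\eta_{ij}+\phi_{x_i,x_j}$. This is consistent for $i=j$ because $e$ is alternating.

For almost all $v$, these cochains and the Kummer $\nu_v$-lifts of the $x_i$ factor locally through the unramified quotient $\widehat\ZZ$ of $G_{\QQ_v}$. Since $H^2(\widehat\ZZ,\mu_p)=0$, we then have $m_v(x_i,x_j,\eta_{ij})=0$. Adding to $\eta_{ij}$ a Kummer cocycle of $\beta\in\QQ^\times$ changes each $m_v$ by $\pm\ord_v(\beta)$. In view of Lemma \ref{local}(iii), we may and do arrange that
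\begin{equation}\label{normal}
m_v(x_i,x_j,\eta_{ij})=0\qquad\text{for all $i,j$ and all primes $v\notin B$.}
\end{equation}

Let $M$ be a finite Galois extension of $\QQ$ containing $K_1$ such that all $x_i$ and $\eta_{ij}$ factor through $\Gal(M/\QQ)$. This field does not depend on $\ell$. Let $\cG$ be the set of $g\in\Gal(M/K_0)$ whose trace on $V$ is not $2$. A prime $\ell\nmid Np$ that is unramified in $M$ belongs to $\cL$ if and only if its Frobenius elements belong to $\cG$.

Each $g\in\cG$ has determinant $1$ on $V$, so $g-1$ is invertible on $V$. We may thus define a matrix $H(g)$ with entries in $\mu_p$ by
\[
H(g)_{ij}:=\eta_{ij}(g)-e\bigl((g-1)^{-1}x_i(g),\,x_j(g)\bigr).
\]
This is the matrix of the pairing discussed in the introduction. We shall not need to compare it with the geometric definition in \cite{mt}.

\begin{prop}\label{govern}
Let $\ell\in\cL$ be unramified in $M$, with Frobenius element $g\in\cG$. Then $\ell$ is stable if and only if $H(g)$ has rank $s$.
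\end{prop}

\begin{proof}
Let $\psi\in\Hom(G_\QQ,\FF_p)$ cut out $K$. Fix $u_1,\dots,u_s\in\FF_p$, and set $x:=\sum_iu_ix_i$ and $\eta_j:=\sum_iu_i\eta_{ij}$. By Lemma \ref{descent}(ii) and (iii) it suffices to show that
\begin{equation}\label{kernel}
[x]\in t\cdot\bigl(\Sel(K)[t^2]\bigr)\quad\Longleftrightarrow\quad\sum_iu_iH(g)_{ij}=0\ \text{ for all }j .
\end{equation}
No subquotient of $V\otimes\cA$ has non-zero $G_\QQ$-invariants, so $H^1(\QQ,V\otimes U)=H^1(K,V)[t^2]$. The left-hand side of (\ref{kernel}) therefore says that $x$ has a global $\psi$-lift that is Kummer at every prime.

At a prime $v\neq\ell$ the character $\psi$ is unramified, and it is trivial if $v\in B$. By Lemma \ref{local}, (\ref{normal}) and linearity, $x$ has a Kummer lift $x'_v$ at $v$, and every such lift satisfies $\inv_vc(x'_v,x_j,\eta_j)=0$.

At $\ell$ all cohomology groups of $V$, and hence of $V\otimes U$, vanish. On $G_{\QQ_\ell}$ we thus have $x=d\alpha$ with $\alpha=(g-1)^{-1}x(g)$. The lifts of $x$ are the cochains $x'_\ell=\psi\cup\alpha+d\alpha'$ with $\alpha'\in V$, and all of them are Kummer. It follows that $c(x'_\ell,x_j,\eta_j)$ is cohomologous to $-\psi\cup\theta_j$, where
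\[
\theta_j:=\eta_j-\alpha\cup x_j .
\]
Now $\theta_j$ is an unramified homomorphism $G_{\QQ_\ell}\to\mu_p$, and its value at $g$ is $\sum_iu_iH(g)_{ij}$. As $\psi$ is ramified at $\ell$, local duality shows that $\psi\cup\theta_j$ is trivial if and only if $\theta_j=0$. The right-hand side of (\ref{kernel}) is therefore equivalent to
\begin{equation}\label{sum}
\sum_v\inv_vc(x'_v,x_j,\eta_j)=0\ \text{ for all }j,
\end{equation}
for any choice of local Kummer lifts $x'_v$. If these come from one global lift, then (\ref{sum}) holds by the reciprocity law.

Conversely, assume (\ref{sum}). By Lemma \ref{kummer} and Chebotarev's theorem, every locally trivial class in $H^1(\QQ,V)$ is trivial. By Poitou-Tate duality the same holds for $H^2(\QQ,V)$. The existence of local lifts shows that $\psi\cup x$ is locally trivial, so $x$ has a global lift $x'$.

The cocycles $x'-x'_v$ have classes in $L_v$ for almost all $v$. By (\ref{sum}) and reciprocity we have $\sum_v\inv_v((x'-x'_v)\cup x_j)=0$ for all $j$. The exact sequence
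\[
H^1(\QQ,V)\to\bigoplus_vH^1(\QQ_v,V)/L_v\to\Hom(\Sel(\QQ),\FF_p)
\]
then provides a global cocycle $x''$ such that $x'-x''-x'_v$ has class in $L_v$ for every $v$. The lift $x'-x''$ is Kummer everywhere, as required.
\end{proof}

\begin{prop}\label{equi}
The matrices $H(g)$ are symmetric, and every symmetric $s\times s$ matrix with entries in $\mu_p$ equals $H(g)$ for the same number of $g\in\cG$.
\end{prop}

\begin{proof}
Write $x_i(g)=(g-1)\alpha_i$. Then
\begin{align*}
H(g)_{ji}-H(g)_{ij}&=e\bigl((g-1)\alpha_i,(g-1)\alpha_j\bigr)+e\bigl((g-1)\alpha_i,\alpha_j\bigr)+e\bigl(\alpha_i,(g-1)\alpha_j\bigr)\\
&=e(g\alpha_i,g\alpha_j)-e(\alpha_i,\alpha_j)=0 .
\end{align*}

Let $Z$ be the subgroup of $\Gal(M/K_1)$ on which all $x_i$ vanish. For $g,h\in\Gal(M/K_0)$, the equation $d\eta_{ij}=x_i\cup x_j$ reads
\begin{equation}\label{heis}
\eta_{ij}(gh)=\eta_{ij}(g)+\eta_{ij}(h)-e(x_i(g),gx_j(h)).
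\end{equation}
Hence $\eta:=(\eta_{ij})$ restricts to a homomorphism from $Z$ to the group of symmetric matrices. Moreover $\cG Z=\cG$, and $H(gz)=H(g)+\eta(z)$ for $g\in\cG$ and $z\in Z$. It thus suffices to show that this homomorphism is surjective.

Fix a basis $P,Q$ of $V$ and vectors $u,u'\in\FF_p^s$. By Lemma \ref{kummer} there are $g,h\in\Gal(M/K_1)$ with $x_i(g)=u_iP$ and $x_i(h)=u'_iQ$ for all $i$. The commutator $z:=(hg)^{-1}gh$ belongs to $Z$, and (\ref{heis}) gives
\[
\eta_{ij}(z)=\eta_{ij}(gh)-\eta_{ij}(hg)=-(u_iu'_j+u_ju'_i)\,e(P,Q).
\]
As $p$ is odd, these matrices span the space of symmetric matrices.
\end{proof}

We can now deduce Theorem \ref{alg}. The set $\cG$ is non-empty by Lemma \ref{kummer}, so $\cL$ has positive density. Propositions \ref{govern} and \ref{equi}, together with Chebotarev's theorem, show that the stable primes have relative density $\pi_s$ in $\cL$.

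If $p>3$, then $G_{K_0}$ has image ${\rm SL}_2(\FF_p)$ in ${\rm Aut}(V)$. Of the $p(p^2-1)$ elements of this group, exactly $p^2$ have trace $2$. By Kummer theory $[K_0:\QQ(\mu_{p^n})]=p^{n|B|}$, and (\ref{density}) follows.

\section{The proof of Theorem \ref{main}}

We now assume (a), (b) and (c), fix $\ell$ and $\chi$ as in the theorem, and again write $F:=F_\ell$ and $G:=\Gal(F/\QQ)$.

The main point is that (c) implies the main conjecture for the twist by $\chi$. Results of this type also follow from the equivariant theory of Euler systems (see Bullach and Burns \cite{bb}). We give a direct proof that uses only Kolyvagin systems over discrete valuation rings and makes no assumption on $\mu$-invariants. The idea of comparing divisibility indices of congruent Kolyvagin systems is taken from \cite{bcgs}.

\subsection{Kato's Euler system}

Let $\omega$ be a N\'eron differential of $E$. For each finite abelian $p$-extension $k$ of $\QQ$ that is unramified at the primes dividing $N$, Kato \cite{kato} constructs a class $z_k\in H^1(k,T)$. We normalise these classes as in \cite[Thm.~6.1]{kataoka} and \cite[\S2.1]{cs}, and use \cite[Lem.~9.6.1]{rubin} to pass to the Euler factors $P_q(X):=1-a_qX+qX^2$ of \cite{mr04}. They have the following properties.
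\begin{itemize}
\item[(K1)] For $k\subseteq k'$ one has $\cores_{k'/k}z_{k'}=\prod_qP_q(\Fr_q^{-1})\,z_k$, where $q$ runs over the primes other than $p$ that ramify in $k'$ but not in $k$.
\item[(K2)] Let $\xi$ be a character of $\Gal(k/\QQ)$ that is ramified at every prime $q\neq p$ that ramifies in $k$. Then, up to a $p$-adic unit,
\[
\sum_{g\in\Gal(k/\QQ)}\xi(g)\exp^*(gz_k)=\Bigl(1-\frac{a_p\xi(p)}p+\frac{\xi(p)^2}p\Bigr)\frac{L(E,\xi,1)}\Omega\,\omega .
\]
\end{itemize}
The Euler factor in (K2) is non-zero by Hasse's bound. The characters $\xi$ and $\xi^{-1}$ are conjugate over $\QQ_p$, so the distinction between them will not affect our conclusions.

Let $\QQ_\infty=\bigcup_m\QQ^{(m)}$ be the cyclotomic $\ZZ_p$-extension of $\QQ$, with $[\QQ^{(m)}:\QQ]=p^m$, and set $\Gamma:=\Gal(\QQ_\infty/\QQ)$. Let $S$ be the set of primes dividing $Np\ell$ and set $\ZZ_S:=\ZZ[1/Np\ell]$.

Fix $m\geq0$ and set $L:=F\QQ^{(m)}$. Let $R$ be generated over $\ZZ_p$ by a root of unity of $p$-power order, with uniformiser $\varpi$, and let $\xi:\Gal(L/\QQ)\to R^\times$ be a character. We set $T_\xi:=T\otimes R(\xi)$ and $T_\xi^*:=\Hom(T_\xi,\mu_{p^\infty})$. For $k$ as above and unramified at $\ell$, the classes
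\begin{equation}\label{twist}
z_{\xi,k}:=\cores_{kL/k}(z_{kL}\otimes1)\in H^1(k,T_\xi)
\end{equation}
form an Euler system \cite[\S2.4]{rubin}. We write $z_\xi:=z_{\xi,\QQ}$. If $z_\xi\neq0$, we write $\ind(z_\xi)$ for the largest $j$ with $z_\xi\in\varpi^jH^1(\ZZ_S,T_\xi)$.

Let $\Sel_0(\xi)$ be the group of classes in $H^1(\ZZ_S,T^*_\xi)$ that are trivial at all $v\in S$. The groups $H^2(\QQ_v,T_\xi)$ are finite, since $E$ has finite torsion over local fields. Writing $h(\xi):=\sum_{v\in S}\len_RH^2(\QQ_v,T_\xi)$, Poitou-Tate duality gives
\begin{equation}\label{pt}
\len_RH^2(\ZZ_S,T_\xi)=\len_R\Sel_0(\xi)+h(\xi).
\end{equation}

\subsection{Derivative classes}

By (a), (b) and a lemma of Serre, $G_\QQ$ surjects onto ${\rm Aut}(T)$. Hence $G_{\QQ^{\rm ab}}$ has image ${\rm SL}_2(\ZZ_p)$. We fix $\rho\in G_{\QQ^{\rm ab}}$ that acts on $T$ as $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$.

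Let $\cN_i$ be the set of square-free products of primes $q\notin S$ whose Frobenius in $\Gal(L(E[p^i])/\QQ)$ is conjugate to $\rho$. For $r\in\cN_i$ let $\QQ(r)$ be the maximal $p$-extension of $\QQ$ in $\QQ(\mu_r)$, and let $D_r\in\ZZ[\Gal(\QQ(r)/\QQ)]$ be Kolyvagin's derivative operator.

\begin{lemma}\label{kolyvagin}
Suppose that $z_\xi\neq0$. Then $j(\xi):=\ind(z_\xi)-\len_R\Sel_0(\xi)$ is a non-negative integer. Given $a\geq0$, the following holds for all large $i$: one has $a\leq j(\xi)$ if and only if $D_rz_{\xi,\QQ(r)}$ vanishes in $H^1(\QQ(r),T_\xi/\varpi^a)$ for every $r\in\cN_i$.
\end{lemma}

\begin{proof}
We equip $T_\xi$ with the canonical Selmer structure of \cite[Def.~3.2.1]{mr04}. As $H^1(\QQ_v,T_\xi)$ is finite for $v\neq p$, its Selmer group is $H^1(\ZZ_S,T_\xi)$ and its dual Selmer group is $\Sel_0(\xi)$. The hypotheses (H.0)-(H.6) of \cite[\S3.5]{mr04} hold. Indeed, $T_\xi/\varpi=V$ is absolutely irreducible, $\rho$ gives (H.2), an element of $G_{\QQ^{\rm ab}}$ acting as $-1$ gives (H.3), and $p>3$ gives (H.4). The remaining hypotheses hold for the canonical structure and the set $\mathcal P_1$ of loc.\ cit. The core rank is one by \cite[Thm.~5.2.15]{mr04}.

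We use the following results of \cite{mr04}.
\begin{itemize}
\item[-] The Euler system yields a Kolyvagin system $\kappa$ with $\kappa_1=z_\xi$ (Thm.~3.2.4 and Prop.~5.2.9). For large $i$ and $r\in\cN_i$, the reduction of $D_rz_{\xi,\QQ(r)}$ modulo $\varpi^a$ descends uniquely to $\QQ$. The reduction of $\kappa_r$ is this descended class plus a linear combination of the descended classes for proper divisors of $r$ (App.~A).
\item[-] The module of Kolyvagin systems is free of rank one, and a generator $\kappa^0$ is non-zero modulo $\varpi$ (Thm.~5.2.10). If $\kappa^0_1\neq0$, its index is the length of the dual Selmer group (Thm.~5.2.14).
\item[-] The class $\kappa^0_r$ is non-zero modulo $\varpi$ if $r$ is a core vertex, that is, if the residual dual Selmer group with transverse conditions at $r$ vanishes (Cor.~4.5.2).
\end{itemize}

For a suitable generator we therefore have $\kappa=\varpi^{j(\xi)}\kappa^0$. This proves that $j(\xi)\geq0$ and that the derivative classes vanish if $a\leq j(\xi)$. For the converse, note that multiplication by $\varpi^j$ induces an injection $H^1(\QQ,V)\to H^1(\QQ,T_\xi/\varpi^{j+1})$ for each $j$. It thus suffices to find a core vertex in $\cN_i$.

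The element acting as $-1$ is central in $\Gal(L(E[p^i])/\QQ)$. So every non-zero class $c\in H^1(\QQ,V)$ restricts to a surjection $G_{L(E[p^i])}\to V$. The condition $c(\rho\gamma)\in(\rho-1)V$ therefore holds for a proportion $1/p$ of the elements $\gamma$ of this group. By Chebotarev's theorem, any two non-zero classes are simultaneously non-trivial at infinitely many primes $q\in\cN_i$.

If $r\in\cN_i$ is not a core vertex, we apply this to a non-zero class in the residual Selmer group at $r$ and one in its dual. By \cite[Lem.~4.1.7]{mr04}, replacing $r$ by $rq$ lowers the dimension of the dual Selmer group by one. After finitely many steps we reach a core vertex.
\end{proof}

\subsection{The main conjecture for the twist}

We set $\cO:=\ZZ_p[\chi]$, with uniformiser $\lambda$, and $\Lambda:=\cO[[\Gamma]]$, which we identify with a power series ring. For $\theta\in\{1,\chi\}$ we form $T_\theta$ over $\cO$ and set
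\[
\bH^i_\theta:=H^i(\ZZ_S,T_\theta\otimes_\cO\Lambda),\qquad Y_\theta:=\bigoplus_{v\in S}H^2(\QQ_v,T_\theta\otimes_\cO\Lambda).
\]
The localisation map $\bH^2_\theta\to Y_\theta$ is surjective. Its kernel $X_\theta$ is the dual of the strict Selmer group of $T_\theta^*$ over $\QQ_\infty$.

The classes (\ref{twist}), with $L=F$ and $k\subset\QQ_\infty$, define an element $\bz_\theta$ of $\bH^1_\theta$. By (K1), $\bz_1$ is Kato's zeta element multiplied by $P_\ell(\Fr_\ell^{-1})$. This factor is a unit of $\Lambda$ because $a_\ell\not\equiv2\pmod p$. Hypothesis (c) is thus the equality
\begin{equation}\label{imc}
\Char_\Lambda(\bH^1_1/\Lambda\bz_1)=\Char_\Lambda(X_1).
\end{equation}

By Rohrlich \cite{rohrlich}, $L(E,\theta\epsilon,1)\neq0$ for almost all characters $\epsilon$ of $\Gamma$ of finite order. Hence $\bz_\theta$ is not torsion, by (K2). The Euler system bound \cite[Thms.~2.3.2 and 2.3.3]{rubin} then shows that $X_\theta$ is torsion and that
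\begin{equation}\label{divides}
\Char_\Lambda(X_\theta)\ \text{ divides }\ \Char_\Lambda(\bH^1_\theta/\Lambda\bz_\theta).
\end{equation}

The module $Y_\theta$ is dual to the sum of the groups $H^0(\QQ_{\infty,w},T_\theta^*)$ over the finitely many places $w$ above $S$. For $w\mid\ell$ this group vanishes, since $H^0(\QQ_\ell,V)=0$. For $w\mid p$ it is finite, by Imai's theorem \cite{imai}. For $w\mid N$ the character $\theta$ is trivial on $G_{\QQ_{\infty,w}}$, so as an $\cO$-module the group does not depend on $\theta$. Thus $Y_1$ and $Y_\chi$ are finitely generated $\cO$-modules of the same rank. Their characteristic ideals are generated by distinguished polynomials $f_1$ and $f_\chi$ of the same degree.

The groups $H^i(\ZZ_S,V)$ vanish for $i\neq1,2$, and $\dim H^1-\dim H^2=1$. The perfect complex $R\Gamma(\ZZ_S,T_\theta\otimes_\cO\Lambda)$ is therefore represented by a map $\Lambda^{d+1}\to\Lambda^d$ in degrees one and two, for some $d$. Let $\by_\theta\in\Lambda^{d+1}$ be the vector of signed maximal minors of this map.

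As $\bH^2_\theta$ is torsion, $\by_\theta$ is non-zero. The greatest common divisor of its coordinates generates $\Char_\Lambda(\bH^2_\theta)=f_\theta\Char_\Lambda(X_\theta)$, and dividing $\by_\theta$ by this element gives a basis of $\bH^1_\theta$. We may thus write
\[
\bz_\theta=u_\theta\by_\theta
\]
with $u_\theta$ in the field of fractions of $\Lambda$. In these terms (\ref{divides}) says that $u_\theta f_\theta\in\Lambda$, and (\ref{imc}) says that $u_1f_1\in\Lambda^\times$.

\begin{prop}\label{transfer}
The element $u_\chi f_\chi$ belongs to $\Lambda^\times$.
\end{prop}

\begin{proof}
Let $\epsilon$ be a character of $\Gamma$ of order $p^m$ and set $R:=\cO[\epsilon]$. We take $m$ so large that, for both values of $\theta$, neither $\by_\theta$ nor the numerator or denominator of $u_\theta$ vanishes at $\epsilon$. Specialisation at $\epsilon$ sends $\bz_\theta$ to $z_{\theta\epsilon}$. It sends $\by_\theta$ to a vector whose coordinates generate the Fitting ideal of $H^2(\ZZ_S,T_{\theta\epsilon})$. Since $H^1(\ZZ_S,T_{\theta\epsilon})$ is saturated in $R^{d+1}$, we obtain from (\ref{pt}) that
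\begin{equation}\label{j}
j(\theta\epsilon)=\ord_\varpi u_\theta(\epsilon)+h(\theta\epsilon).
\end{equation}

The number $h(\epsilon)$ is the length of $Y_1\otimes_\Lambda R$. As $Y_1$ is finitely generated over $\cO$, it is annihilated by a distinguished polynomial. For large $m$, the value of such a polynomial at $\epsilon$ has valuation equal to its degree. So $h(\epsilon)$ is bounded independently of $m$. Moreover $j(\epsilon)\leq h(\epsilon)$, by (\ref{j}) and because $u_1f_1$ is a unit. On the other hand $\ord_\varpi(\lambda)$ tends to infinity with $m$. We may therefore assume that
\[
j(\epsilon)\leq h(\epsilon)<\ord_\varpi(\lambda).
\]

The Galois modules $T_{\chi\epsilon}/\lambda$ and $T_\epsilon/\lambda$ are equal. Hence $\bigoplus_{v\in S}H^2(\QQ_v,T_{\chi\epsilon})/\lambda$ has length $h(\epsilon)$. This is less than $\ord_\varpi(\lambda)$, so $h(\chi\epsilon)=h(\epsilon)$.

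By (\ref{twist}), the classes $z_{\chi\epsilon,\QQ(r)}$ and $z_{\epsilon,\QQ(r)}$ have the same reduction modulo $\lambda$. The sets $\cN_i$ are the same for both characters. Lemma \ref{kolyvagin}, applied with $a=j(\epsilon)$ and with $a=j(\epsilon)+1$, now gives $j(\chi\epsilon)=j(\epsilon)$.

It follows from (\ref{j}) that $u_\chi(\epsilon)$ and $u_1(\epsilon)$ have the same valuation. For large $m$ the same is true of $f_\chi(\epsilon)$ and $f_1(\epsilon)$. So the element $u_\chi f_\chi$ of $\Lambda$ takes a unit value at $\epsilon$, and is therefore a unit.
\end{proof}

\subsection{Specialisation}

We write $\mathbf 1$ for the trivial character of $\Gamma$. Proposition \ref{transfer} gives
\begin{equation}\label{bottom}
f_\chi(\mathbf 1)\,z_\chi\in\cO^\times\cdot\by_\chi(\mathbf 1).
\end{equation}

Suppose that $\mathcal X_\chi:=\mathcal X(F)\otimes_{\ZZ_p[G],\chi}\cO$ is finite. Then the Bloch-Kato Selmer groups of $T_\chi$ and $T_\chi^*$ are finite. By (\ref{pt}) so is $H^2(\ZZ_S,T_\chi)$, and hence $\by_\chi(\mathbf 1)\neq0$. By (\ref{bottom}) the class $z_\chi$ is then not torsion. It satisfies the Bloch-Kato condition at each $v\neq p$, so it cannot satisfy this condition at $p$. Thus $\exp^*(z_\chi)\neq0$, and (K2) gives $L(E,\chi,1)\neq0$.

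If $\ell$ is stable, then $\mathcal X_\chi$ is finite by Lemma \ref{descent}(iv). This proves Theorem \ref{main}(i). For claim (ii) we need the following refinement.

\begin{lemma}\label{bsd}
If (d) holds, then $\ord_\chi\Theta(\chi)=\len_\cO\mathcal X_\chi$.
\end{lemma}

\begin{proof}
If $\mathcal X_\chi$ is infinite, then $L(E,\chi,1)=0$ by \cite[Thm.~14.2]{kato}. We thus assume that it is finite.

By (d), the reduction of $E$ has no point of order $p$ over the residue fields of $F$ above $p$. The formal logarithm therefore identifies the $p$-completion of $E(F\otimes\QQ_p)$ with $p\cO_F\otimes\ZZ_p$. This is a free $\ZZ_p[G]$-module of rank one, generated by $p$ times a Gaussian period.

In particular $H^0(\QQ_p,V)=0$, so $H^1(F\otimes\QQ_p,T)$ is free over $\ZZ_p[G]$ and its base change along $\chi$ computes the cohomology of the twist. By duality, $\exp^*$ maps $H^1(F\otimes\QQ_p,T)/H^1_f$ isomorphically onto $p^{-1}(\cO_F\otimes\ZZ_p)\omega$. The Gauss sum $\tau(\chi)$ is a $p$-adic unit, and by (d) the Euler factor in (K2) is $p^{-1}$ times a unit. Writing $H^1_s:=H^1(\QQ_p,T_\chi)/H^1_f(\QQ_p,T_\chi)$, we conclude that
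\begin{equation}\label{index}
\ord_\chi\Theta(\chi)=\len_\cO(H^1_s/\cO z_\chi).
\end{equation}

The summand of $Y_\chi$ at $p$ vanishes. For $w\mid N$ the group $E(\QQ_{\infty,w})[p^\infty]$ is divisible, because $p$ divides no Tamagawa number and the residue field at $w$ has no extension of degree $p$. So $Y_\chi$ is $\cO$-free, and $h(\chi)=\ord_\lambda f_\chi(\mathbf 1)$. Now (\ref{pt}) and (\ref{bottom}) give $\ind(z_\chi)=\len_\cO\Sel_0(\chi)$. The Poitou-Tate sequence
\[
0\to H^1(\ZZ_S,T_\chi)\to H^1_s\to H^1_f(\QQ,T_\chi^*)^\vee\to\Sel_0(\chi)^\vee\to0,
\]
in which $\vee$ denotes the Pontryagin dual, then shows that (\ref{index}) is the length of $H^1_f(\QQ,T^*_\chi)$.

It remains to compare this group with $\mathcal X_\chi$. As $E(F)[p]=0$, restriction identifies $H^1(\QQ,T_\chi^*)$ with the corresponding eigenspace of $H^1(F,E[p^\infty])\otimes\cO$. At $v\neq p$ the local restriction map is injective, since $E(F\otimes\QQ_v)[p^\infty]$ is cohomologically trivial by Lemma \ref{descent}(i). At $p$ it is injective since $H^0(\QQ_p,V)=0$. Moreover the eigenspace of $E(F\otimes\QQ_p)\otimes(\QQ_p/\ZZ_p)\otimes\cO$ is divisible, by the freeness shown above, and so equals $H^1_f(\QQ_p,T_\chi^*)$. The local conditions therefore agree, and $H^1_f(\QQ,T_\chi^*)$ has the same length as $\mathcal X_\chi$.
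\end{proof}

Finally, $\chi$ induces isomorphisms $\FF_p[G]/(t^i)\cong\cO/\lambda^i$ for $i=1,2$. For these $i$ the module $\mathcal X_\chi/\lambda^i$ is thus dual to $\Sel(F)[t^i]$. Taking $i=1$ shows that $\mathcal X_\chi$ has length at least $s$. By Nakayama's lemma, equality holds if and only if $\Sel(F)[t^2]=\Sel(F)[t]$. By Lemma \ref{descent}(iii) this means that $\ell$ is stable. Theorem \ref{main}(ii) now follows from Lemma \ref{bsd}.

\begin{thebibliography}{99}

\bibitem{bd} M. Bertolini, H. Darmon, Derived heights and generalized Mazur-Tate regulators, Duke Math. J. {\bf 76} (1994) 75-111.

\bibitem{bm} W. Bley, D. Macias Castillo, Congruences for critical values of higher derivatives of twisted Hasse-Weil $L$-functions, III, arXiv preprint, 2019.

\bibitem{bb} D. Bullach, D. Burns, On Euler systems and Nekov\'a\v r-Selmer complexes, preprint, 2025.

\bibitem{bcgs} A. Burungale, F. Castella, G. Grossi, C. Skinner, Non-vanishing of Kolyvagin systems and Iwasawa theory, preprint, 2023.

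\bibitem{bcs} A. Burungale, F. Castella, C. Skinner, Base change and Iwasawa main conjectures for ${\rm GL}_2$, arXiv:2405.00270.

\bibitem{bstw} A. Burungale, C. Skinner, Y. Tian, X. Wan, Zeta elements for elliptic curves and applications, preprint, 2024.

\bibitem{clw} F. Castella, Z. Liu, X. Wan, Kato's main conjecture for nonordinary modular forms, arXiv:2608.29470.

\bibitem{cs} F. Castella, T. Sano, On refined nonvanishing conjectures by Kurihara and Kolyvagin, arXiv:2601.14504.

\bibitem{chinta} G. Chinta, Analytic ranks of elliptic curves over cyclotomic fields, J. reine angew. Math. {\bf 544} (2002) 13-24.

\bibitem{dfk} C. David, J. Fearnley, H. Kisilevsky, Vanishing of $L$-functions of elliptic curves over number fields, arXiv:math/0406012.

\bibitem{edix} B. Edixhoven, Serre's conjecture, in: Modular Forms and Fermat's Last Theorem, Springer, 1997, 209-242.

\bibitem{fkk} J. Fearnley, H. Kisilevsky, M. Kuwata, Vanishing and non-vanishing Dirichlet twists of $L$-functions of elliptic curves, J. London Math. Soc. {\bf 86} (2012) 539-557.

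\bibitem{fn} M. Fischer, A. C. Nordentoft, Diophantine rank stability and non-vanishing of $L$-functions, arXiv:2606.31646.

\bibitem{imai} H. Imai, A remark on the rational points of abelian varieties with values in cyclotomic $\ZZ_p$-extensions, Proc. Japan Acad. {\bf 51} (1975) 12-16.

\bibitem{kataoka} T. Kataoka, Equivariant Iwasawa theory for elliptic curves, Math. Z. {\bf 298} (2021) 1653-1725.

\bibitem{kato} K. Kato, $p$-adic Hodge theory and values of zeta functions of modular forms, Ast\'erisque {\bf 295} (2004) 117-290.

\bibitem{kn} D. Kriz, A. C. Nordentoft, Horizontal $p$-adic $L$-functions, arXiv:2310.20678.

\bibitem{macw} J. MacWilliams, Orthogonal matrices over finite fields, Amer. Math. Monthly {\bf 76} (1969) 152-164.

\bibitem{mazur} B. Mazur, Rational points of abelian varieties with values in towers of number fields, Invent. Math. {\bf 18} (1972) 183-266.

\bibitem{mr04} B. Mazur, K. Rubin, Kolyvagin systems, Mem. Amer. Math. Soc. {\bf 168} (2004), no. 799.

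\bibitem{mr18} B. Mazur, K. Rubin, Diophantine stability, Amer. J. Math. {\bf 140} (2018) 571-616.

\bibitem{mt} B. Mazur, J. Tate, Refined conjectures of the Birch and Swinnerton-Dyer type, Duke Math. J. {\bf 54} (1987) 711-750.

\bibitem{morgan} A. Morgan, Hasse principle for Kummer varieties in the case of generic $2$-torsion, preprint, 2023.

\bibitem{ms} A. Morgan, A. Smith, The Cassels-Tate pairing for finite Galois modules, preprint, 2021.

\bibitem{rohrlich} D. Rohrlich, On $L$-functions of elliptic curves and cyclotomic towers, Invent. Math. {\bf 75} (1984) 409-423.

\bibitem{rubin} K. Rubin, Euler Systems, Ann. of Math. Studies {\bf 147}, Princeton University Press, 2000.

\bibitem{smith} A. Smith, Governing fields and statistics for $4$-Selmer groups and $8$-class groups, preprint, 2016.

\bibitem{stein01} W. Stein, Nonvanishing twists and visible Shafarevich-Tate groups, lecture notes, October 2001, \texttt{williamstein.org/talks/bigsha}.

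\bibitem{stein04} W. Stein, Shafarevich-Tate groups of nonsquare order, in: Modular Curves and Abelian Varieties, Progr. Math. {\bf 224} (2004) 277-289.

\bibitem{stein07} W. Stein, Visibility of Mordell-Weil groups, Doc. Math. {\bf 12} (2007) 587-606.

\end{thebibliography}
\end{document}
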